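\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{The Complexity of Steady-State Gradient Estimation:\\ Entropy in Place of Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much simulation is needed to estimate, with Euclidean error $\epsilon$, the gradient of a steady-state expectation with respect to $d$ parameters. The chain is a smooth, possibly chaotic, recursion with Gaussian noise of size $\sigma$ and mixing time $\tau$. Up to one logarithm, the minimax number of calls to a differentiable simulator is
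$$\min(h,d)\,\tau^2/(\sigma\epsilon)^2,$$
where $h$ bounds the entropy of the linearized dynamics at a fixed resolution, provided $\tau$ is at least logarithmic in the other quantities. The upper bound comes from a new combination of pathwise and likelihood ratio derivatives, whose variance bound involves neither $d$ nor the dimension of the state. A second version needs only Jacobian-vector products. The lower bound holds for all adaptive algorithms, even those that see every derivative of the transition map. In particular, when the entropy is unrestricted, the centered likelihood ratio method is optimal up to that logarithm.
\end{abstract}

\section{Introduction}

Let $\boldsymbol{\Phi}=\{\Phi_t:t\ge0\}$ be the Markov chain on $\R^k$ generated by
\begin{equation}\label{eq:model}
\Phi_t=F(\theta,\Phi_{t-1})+\sigma Z_t,
\end{equation}
where $\theta\in\R^d$ and the $Z_t$ are independent standard Gaussian vectors. Write $\pi_\theta$ for its stationary law and $\alpha(\theta)=\pi_\theta f$. We ask how many evaluations of $F$ and its derivatives are needed to estimate the whole vector $\nabla\alpha(\theta_0)$. For a deterministic program, reverse-mode differentiation returns the gradient at a constant multiple of the cost of one run, however large $d$ is \cite{GW}. Our aim is to find out when steady-state simulation enjoys a similar principle.

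There are two classical methods. Infinitesimal perturbation analysis (IPA) \cite{Gla} differentiates the sample path. Its variance does not depend on $d$ when $F$ is a contraction, but one unstable direction can make it grow exponentially with the run length. The likelihood ratio (LR) method \cite{GL} differentiates the transition density, and instability does not affect it. Glynn and Olvera-Cravioto \cite{GO} showed how to center it in steady state. The better of their two estimators has a limit law with covariance $\sigma_{00}\Sigma/2$, where $\sigma_{00}$ is the time-average variance of $f$ and $\Sigma$ is the covariance of the one-step score. For \eqref{eq:model}, the trace of $\Sigma$ can be of order $d/\sigma^2$. Their comparison leaves open how far this is from the best possible method. The same issue arises in control, where Suh et al.\ \cite{Suh} ask whether differentiable simulators give better gradients than LR does.

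The answer is expressed through the Jacobian $\cJ$ of the map that sends the inputs $(\sigma Z_1,\dots,\sigma Z_n)$ to the path $(\Phi_1,\dots,\Phi_n)$. Fix a resolution $\rho\ge1$ and put
$$h(\rho)=\lim_{n\to\infty}\frac1n\,E\sum_i\log^+\frac{s_i(\cJ)}{\rho},$$
where the $s_i$ are singular values. Directions that are amplified by less than $\rho$ contribute nothing, however many there are. The others contribute only the logarithm of their growth. As $\rho\to\infty$, $h(\rho)$ decreases to the sum of the positive Lyapunov exponents, which is Pesin's expression for the Kolmogorov--Sinai entropy (see \cite{LY} for random maps).

Our main result, Theorem~\ref{T.Main}, concerns chains with mixing time $\tau$ and $h(\rho)\le\bar h$. For fixed $\rho$ and a fixed Lipschitz constant of $F$, and for $\tau$ at least logarithmic in the other quantities, the least number $N^*$ of simulator calls that gives error $\epsilon$ satisfies
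\begin{equation}\label{eq:informal}
\frac{\min(\bar h,d)\,\tau^2}{\sigma^2\epsilon^2}\;\lesssim\;N^*\;\lesssim\;
\frac{\min(\bar h,d)\,\tau^2}{\sigma^2\epsilon^2}\,\log\frac{8\tau}{\sigma\epsilon}.
\end{equation}
For chains that forget their initial state exactly in $\tau$ steps, the logarithm disappears. The upper bound is attained on a single run, without regeneration or hyperbolicity. The lower bound allows restarts, branching, couplings, common random numbers, changes of $\theta$ and evaluation of transition densities.

The idea of mixing IPA and LR is not new. L'Ecuyer \cite{LE} placed both in one framework, and weighted averages of the two are studied in \cite{Par,Suh,Ono}. Hairer and Mattingly \cite{HM} obtained gradient bounds for stochastic fluids by cancelling the unstable part of a perturbation with a shift of the noise, built from a regularized Malliavin matrix. The closest estimator to ours is Ni's path-kernel method \cite{Ni1,Ni2}. It damps the pathwise derivative by a scalar schedule and pays for the damping with an LR term, and Lemma~\ref{L.Split} below is the matrix form of that identity. A scalar schedule damps every direction as soon as one of them is unstable. What is new here is a matrix schedule, together with the proof that its total cost is bounded by entropy.

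The link between Riccati recursions and Lyapunov exponents is classical \cite{Bou}; see \cite{ST} for a recent use. Wang and Rhee \cite{WR} remove the bias of steady-state LR estimators by coupling, and they keep the full score vector. Lower bounds for gradient estimation from noisy function values appear in \cite{AH}. We know of none for an oracle that reveals the derivatives of the dynamics.

Section~\ref{S.Model} sets up the model and reduces the upper bound to a deterministic problem about matrices. Sections~\ref{S.First} and~\ref{S.Second} solve that problem, first with full Jacobians and then with Jacobian-vector products only. Section~\ref{S.Lower} states the lower bound and the precise form of \eqref{eq:informal}. The longer arguments are collected in Section~\ref{S.Proofs}.

\section{The model}\label{S.Model}

A prime denotes transposition and $|\cdot|$ the Euclidean norm. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. Functions of symmetric matrices, such as $\min(Q,R)$ with $R$ a scalar, act on the eigenvalues. We write $\osc g=\sup g-\inf g$ and $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$. The letters $c,C$ denote positive absolute constants. The kernel of \eqref{eq:model} is $P_\theta$. We abbreviate $P=P_{\theta_0}$, $\pi=\pi_{\theta_0}$ and $\alpha=\alpha(\theta_0)$, and all gradients in $\theta$ are taken at $\theta_0$.

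\begin{assum}\label{A}
Let $L\ge1$, $\sigma\in(0,1]$ and $\tau\in\mathbb N$.
\begin{enumerate}
\item $F$ is $C^1$, with $\|\partial_xF\|\le L$ and $\|\partial_\theta F\|\le1$ everywhere.
\item $f$ is $C^1$, with $|f|\le1$ and $|\nabla f|\le1$.
\item $\|P^\tau(x,\cdot)-P^\tau(y,\cdot)\|_{TV}\le1/2$ for all $x,y$.
\end{enumerate}
The chain has \emph{finite memory} if the distance in iii) is always zero.
\end{assum}

This assumption is in force throughout. It is stronger than the ergodicity condition of \cite{GO}, and in return it gives bounds that are uniform over a class of models.

\begin{lemma}\label{L.Diff}
The function $\alpha(\theta)$ is well defined near $\theta_0$ and differentiable at $\theta_0$. For integers $\ell\ge1$ and $t\ge\ell\tau$,
$$\left|\nabla\alpha(\theta_0)-\nabla(\pi P_\theta^tf)\right|\le2\tau\,2^{-\ell}/\sigma .$$
The left side is zero if the chain has finite memory.
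\end{lemma}

Along a path simulated at $\theta_0$, let
$$A_t=\partial_xF(\theta_0,\Phi_{t-1}),\qquad B_t=\partial_\theta F(\theta_0,\Phi_{t-1}),\qquad
\Psi_{t,s}=A_t\cdots A_{s+1},$$
with $\Psi_{t,t}=I$. Let $\cD_{s,t}$ be the block bidiagonal matrix that sends $(v_s,\dots,v_t)$ to
$$(v_s,\;v_{s+1}-A_{s+1}v_s,\;\dots,\;v_t-A_tv_{t-1}).$$
It has determinant one and norm at most $1+L$. Its inverse $\cJ_{s,t}$ is block lower triangular, with blocks $\Psi_{j,i}$ for $s\le i\le j\le t$.

\begin{defn}
For $\rho\ge1$, the \emph{entropy at resolution} $\rho$ is
$$h(\rho)=\sup_n\frac1nE_\pi H_{1,n}(\rho),\qquad\text{where}\quad
H_{s,t}(\rho)=\sum_i\log^+\frac{s_i(\cJ_{s,t})}{\rho}.$$
\end{defn}

\begin{prop}\label{P.Entropy}
\begin{enumerate}
\item $H_{s,t}(\rho)\ge H_{s,j}(\rho)+H_{j+1,t}(\rho)$ for $s\le j<t$. Hence the supremum defining $h(\rho)$ is a limit.
\item If the matrices $X_t$ satisfy $\|A_t-X_t\|\le1-1/\rho$, then
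$$H_{1,n}(\rho)\le\sum_{t\le n}\sum_i\log\big(1+\rho\,s_i(X_t)\big).$$
\item As $\rho\to\infty$, $h(\rho)$ decreases to $\sum_i\lambda_i^+$, where the $\lambda_i$ are the Lyapunov exponents of the stationary sequence $\{A_t\}$.
\end{enumerate}
\end{prop}

\begin{remark}
By ii), $h(2)$ is at most $\log(1+2L)$ times the expected number of singular values of $A_1$ above $1/2$. Suppose, for example, that $F$ is a Lipschitz map followed by a fixed time of heat flow on a bounded domain, truncated to $k$ modes. Then $h(2)$ stays bounded as $k\to\infty$.
\end{remark}

All of our estimators divide the derivative between a pathwise part and an LR part.

\begin{defn}
A \emph{splitting rule} is a sequence of $k\times d$ matrices $V_0=0,V_1,V_2,\dots$ in which $V_t$ is a bounded measurable function of $\Phi_0,\dots,\Phi_{t-1}$. Its residuals and its score martingale are
$$U_t=A_tV_{t-1}+B_t-V_t,\qquad M_t=\frac1\sigma\sum_{s=1}^tU_s'Z_s .$$
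\end{defn}

IPA is the rule with $U_t\equiv0$. The LR method is the rule $V_t\equiv0$, for which $M_t$ is the gradient of the likelihood ratio.

\begin{lemma}\label{L.Split}
For every splitting rule, every initial law not depending on $\theta$, and every constant $a$,
$$\nabla E_\theta f(\Phi_t)=E\big[V_t'\nabla f(\Phi_t)+(f(\Phi_t)-a)M_t\big],\qquad
E|M_t|^2=\frac1{\sigma^2}\sum_{s\le t}E\|U_s\|_F^2 .$$
\end{lemma}

\begin{proof}
The derivative $\partial_\theta\Phi_t=\sum_{s\le t}\Psi_{t,s}B_s$ is bounded uniformly in $\theta$, and $V_t=\sum_{s\le t}\Psi_{t,s}(B_s-U_s)$. Therefore
$$\nabla E_\theta f(\Phi_t)=E[V_t'\nabla f(\Phi_t)]+\sum_{s\le t}E[U_s'\Psi_{t,s}'\nabla f(\Phi_t)].$$
The gradient of $f(\Phi_t)$ with respect to $Z_s$ is $\sigma\Psi_{t,s}'\nabla f(\Phi_t)$, and $U_s$ does not depend on $Z_s$. Gaussian integration by parts turns the sum into $E[f(\Phi_t)M_t]$. Finally, $U_s'Z_s$ has conditional mean zero and conditional second moment $\|U_s\|_F^2$.
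\end{proof}

To estimate the steady-state gradient, start anywhere and discard $3\tau$ steps. Then run $K$ consecutive batches of length $n=2\ell\tau$, restarting the clock and the splitting rule in each batch. Batch $i$ yields
\begin{equation}\label{eq:batch}
G_i(a)=\frac1\ell\sum_{j=\ell+1}^{2\ell}\Big[V_{j\tau}'\nabla f(\Phi_{j\tau})+(f(\Phi_{j\tau})-a)M_{j\tau}\Big].
\end{equation}
Let $\hat\alpha$ be the average of $f$ over the $K\ell$ states that appear in these sums, and return $\hat g=K^{-1}\sum_iG_i(\hat\alpha)$. When $V_t\equiv0$, $G_i(\alpha)$ is the integral-type estimator of \cite{GO}, with the first half of the costs omitted and the rest thinned to a skeleton, as in \cite{WR}.

\begin{prop}\label{P.Run}
Let $\epsilon\in(0,1]$ and $\ell=\lceil\log_2(8\tau/(\sigma\epsilon))\rceil$; under finite memory one may take $\ell=1$. Suppose that $\|V_t\|\le\bar v$ for all $t$, and that $E_\pi\sum_{t\le n}\|U_t\|_F^2\le n\bar u$. Then $|\hat g-\nabla\alpha(\theta_0)|\le\epsilon$ with probability at least $3/4$, for a choice of $K$ that makes the total run length at most
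$$C\,\ell\tau\,\big(1+\bar v^2+\bar u\tau/\sigma^2\big)/\epsilon^2 .$$
\end{prop}

The LR rule has $\bar v=0$ and $\bar u=d$. The task is thus to keep $V_t$ bounded with small residuals, without knowing the future matrices $A_t$.

\section{A covariance-clipping estimator}\label{S.First}

The matrix $\sum_{s\le t}\Psi_{t,s}\Psi_{t,s}'$ is, up to the factor $\sigma^2$, the Malliavin covariance of $\Phi_t$. Its large eigenvalues mark the directions in which past perturbations have grown. We propagate this matrix, cap its eigenvalues at each step, and apply the same contraction to the pathwise derivative. Fix $\rho\ge1$ and set
$$R=4\rho+4(L-1)\rho^2,\qquad p=1+L^2R\le5L^3\rho^2 .$$
Starting from $\bar Q_0=0$ and $V_0=0$, define
\begin{equation}\label{eq:clip}
\begin{aligned}
Q_t&=I+A_t\bar Q_{t-1}A_t', &\qquad \bar Q_t&=\min(Q_t,R),\\
\Gamma_t&=(\bar Q_tQ_t^{-1})^{1/2}, & V_t&=\Gamma_t(A_tV_{t-1}+B_t).
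\end{aligned}
\end{equation}

\begin{theo}\label{T.Clip}
For any matrices with $\|A_t\|\le L$ and $\|B_t\|\le1$, and every $n$, the rule \eqref{eq:clip} satisfies
$$\|V_n\|\le2p,\qquad\sum_{t=1}^n\|U_t\|_F^2\le16\,p\,(p-R)\,H_{1,n}(\rho).$$
\end{theo}

This inequality holds path by path. Its proof views the cap as the update step of a Kalman filter, chosen by reverse water-filling \cite{CT}. The total damping then equals the information gathered by the filter, which can be compared with the volume growth of $\cJ_{1,n}$.

\begin{cor}\label{C.Clip}
With the rule \eqref{eq:clip}, a single run of length
$$C\,L^6\rho^4\left(\tau+\frac{h(\rho)\,\tau^2}{\sigma^2}\right)\frac1{\epsilon^2}\log\frac{8\tau}{\sigma\epsilon}$$
estimates $\nabla\alpha(\theta_0)$ within $\epsilon$ with probability at least $3/4$, for all $k$ and $d$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{P.Run} with $\bar v=2p$ and $\bar u=16p^2h(\rho)$.
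\end{proof}

\begin{remark}
\begin{enumerate}
\item Lemma~\ref{L.Split} and Theorem~\ref{T.Clip} use no ergodicity. On any finite horizon $n$ they give an unbiased gradient estimator with second moment at most $Cp^2(1+\sigma^{-2}EH_{1,n}(\rho))$.
\item The bounds survive refinement of an Euler scheme. With step $\Delta$ we have $L=1+O(\Delta)$, $\|B_t\|=O(\Delta)$ and $\sigma^2\asymp\Delta$. Taking $\rho\asymp1/\Delta$ gives $p\asymp1/\Delta$ and $p-R=O(1)$. Since $V_t$ and $U_t$ are linear in the $B_s$, we get $\|V_n\|=O(1)$ and $E|M_n|^2=O(EH_{1,n}(\rho))$, uniformly in $\Delta$.
\end{enumerate}
\end{remark}

\section{A matrix-free estimator}\label{S.Second}

The rule \eqref{eq:clip} needs the full Jacobian and a $k\times k$ eigendecomposition at every step. For a large model this can cost more than the variance it saves. Automatic differentiation provides the products $A_tv$, $A_t'v$ and $B_t'v$ at about the cost of evaluating $F$, so we now give a rule that uses only these.

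Let $\cB_{s,t}$ be the column of blocks $B_s,\dots,B_t$. IPA solves the linear system $\cD_{1,t}X=\cB_{1,t}$ exactly. We instead take $q$ gradient steps on its squared residual, starting from zero (Landweber iteration), and keep the last block. Treating the tangent equation as a least-squares problem recalls least squares shadowing \cite{WHB}. Here the problem uses only the past, and Lemma~\ref{L.Split} compensates exactly for the error. Put
$$\omega=(1+L)^{-2},\qquad\kappa=e\rho(1+L),\qquad q=\lceil3\kappa^2\log(\kappa d)\rceil ,$$
and, with $s=\max(1,t-q+1)$, let
\begin{equation}\label{eq:free}
V_t=\text{the last block of }\;\omega\sum_{l=0}^{q-1}\big(I-\omega\cD_{s,t}\cD_{s,t}'\big)^l\,\cB_{s,t}.
\end{equation}

\begin{theo}\label{T.Free}
For any matrices with $\|A_t\|\le L$ and $\|B_t\|\le1$, and every $n$, the rule \eqref{eq:free} satisfies
$$\|V_n\|\le q,\qquad\sum_{t=1}^n\|U_t\|_F^2\le2(q+1)^3H_{1,n}(\rho)+n .$$
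\end{theo}

\begin{cor}
The gradient $\nabla\alpha(\theta_0)$ can be estimated within $\epsilon$, with probability at least $3/4$, using
$$C\,q^5\,\frac{(1+h(\rho))\,\tau^2}{\sigma^2\epsilon^2}\log\frac{8\tau}{\sigma\epsilon}$$
evaluations of $F$, $f$, $\nabla f$ and products of $A_t$, $A_t'$ or $B_t'$ with a vector.
\end{cor}

\begin{proof}
The estimator \eqref{eq:batch} uses $V_t$ only through products $V_t'y$, at most three per step. By \eqref{eq:free}, such a product takes fewer than $q$ multiplications by $\cD_{s,t}\cD_{s,t}'$ and one by $\cB_{s,t}'$, hence $O(q^2)$ Jacobian-vector products. Now apply Proposition~\ref{P.Run} with $\bar v=q$ and $\bar u=2(q+1)^3h(\rho)+1$.
\end{proof}

For fixed $L$ and $\rho$, the price of never forming a Jacobian is therefore a power of $\log d$. We have not tried to optimize the powers of $L$, $\rho$ and $q$.

\section{The minimax complexity}\label{S.Lower}

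An algorithm is told $k$, $d$, $\theta_0$, $\sigma$, $f$ and the constants that define the class below. A \emph{query} is a point $(\theta,x)$, and its answer is the germ of $F$ at that point. In particular, the answer contains the value of $F$ and all derivatives that exist. Queries may be adaptive and randomized, and all other computation is free. One query is enough to simulate a transition from any state, at any parameter and with any chosen noise, or to evaluate the transition density from that state.

\begin{defn}
Consider all models, with $d$ parameters and any state dimension, that satisfy Assumption~\ref{A} and $h(\rho)\le\bar h$. Let $N^*$ be the least $N$ for which some algorithm, using at most $N$ queries, estimates $\nabla\alpha(\theta_0)$ within $\epsilon$ with probability at least $3/4$ on each of these models.
\end{defn}

\begin{theo}\label{T.Lower}
Let $1\le r\le d$ be an integer, $\sigma,\epsilon\in(0,1]$ and $\tau\ge C\log(2r/(\sigma\epsilon))$. There is a finite family of $C^\infty$ models with finite memory, satisfying Assumption~\ref{A} with $L=50$ and having $h(1)\le20r$, with the following property. Every algorithm that has error at most $\epsilon$ with probability at least $3/4$ on each member needs at least $c\,r\tau^2/(\sigma\epsilon)^2$ queries.
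\end{theo}

The construction uses instability to turn $\theta$ into slightly biased random bits, and then applies an unknown Boolean function to them. Derivatives reveal nothing about this function beyond single values. A second device, which splits each value into many shares, makes one value cost order $\tau$ queries even though the algorithm can jump to any state.

\begin{theo}\label{T.Main}
Let $L\ge50$, $\rho\ge1$, $\bar h\in[20,\infty]$ and $\sigma,\epsilon\in(0,1]$, and suppose that $\tau\ge C\log(2\min(\bar h,d)/(\sigma\epsilon))$. Then
$$c\,\frac{\min(\bar h,d)\,\tau^2}{\sigma^2\epsilon^2}\;\le\;N^*\;\le\;
C\,\frac{\min(L^6\rho^4\bar h,\,d)\,\tau^2}{\sigma^2\epsilon^2}\,\log\frac{8\tau}{\sigma\epsilon}.$$
For the subclass of chains with finite memory, the same bounds hold without the logarithm.
\end{theo}

\begin{proof}
For the lower bound, use Theorem~\ref{T.Lower} with $r=\min(d,\lfloor\bar h/20\rfloor)\ge\min(d,\bar h)/40$, and note that $h(\rho)\le h(1)$. For the upper bound, use Proposition~\ref{P.Run} with the better of the LR rule and the rule \eqref{eq:clip}. Both make one query per step.
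\end{proof}

\begin{remark}
\begin{enumerate}
\item For $\bar h=\infty$, the batched form of the estimator of \cite{GO} is within one logarithm of optimal among all algorithms. In the worst case, access to derivatives of the dynamics improves none of the factors $d$, $\tau^2$, $\sigma^{-2}$ and $\epsilon^{-2}$.
\item In the models of Theorem~\ref{T.Lower}, every product of $\tau$ Jacobians is zero, so all Lyapunov exponents equal $-\infty$. Hence $h(\rho)$ cannot be replaced by its limit as $\rho\to\infty$. Transient instability is as costly as permanent instability.
\item We do not determine whether the logarithm is necessary without finite memory, nor the optimal dependence on $L$ and $\rho$. The upper bounds also require noise in every coordinate.
\end{enumerate}
\end{remark}

\section{Proofs}\label{S.Proofs}

We take the remaining statements in the order in which they appeared. Assumption~\ref{A}(iii) is used through the contraction $\osc(P^jg)\le2^{-\lfloor j/\tau\rfloor}\osc g$.

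\begin{proof}[Proof of Lemma~\ref{L.Diff}]
For bounded measurable $g$, the function $P_\theta g(x)$ is $C^1$ in $\theta$, with gradient
$$\sigma^{-1}\,\partial_\theta F(\theta,x)'\,E\big[g(F(\theta,x)+\sigma Z)Z\big].$$
By Bessel's inequality its norm is at most $\osc(g)/(2\sigma)$. Denote its value at $\theta_0$ by $\dot Pg(x)$. It follows that $\|P_\theta(x,\cdot)-P(x,\cdot)\|_{TV}\le|\theta-\theta_0|/(2\sigma)$. For $\theta$ near $\theta_0$, the kernel $P_\theta^\tau$ is therefore a strict contraction in total variation, so $\pi_\theta$ exists and is unique.

The bounded function $\tilde g=\sum_{j\ge0}P^j(g-\pi g)$ satisfies $\tilde g-P\tilde g=g-\pi g$ and $\osc\tilde g\le2\tau\osc g$. Hence
$$\pi_\theta g-\pi g=\pi_\theta(P_\theta-P)\tilde g .$$
This first gives $\|\pi_\theta-\pi\|_{TV}=O(|\theta-\theta_0|)$, and then
$\alpha(\theta)-\alpha=\pi(P_\theta-P)\tilde f+O(|\theta-\theta_0|^2)$.
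By dominated convergence, $\nabla\alpha(\theta_0)=\sum_{j\ge0}\pi\dot PP^jf$. In the same way, the identity $P_\theta^t-P^t=\sum_{j<t}P_\theta^{t-1-j}(P_\theta-P)P^j$ gives $\nabla(\pi P_\theta^tf)=\sum_{j<t}\pi\dot PP^jf$. The $j$th term has norm at most $2^{-\lfloor j/\tau\rfloor}/\sigma$, and under finite memory it vanishes for $j\ge\tau$. Summing over $j\ge t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Entropy}]
i) The number $\exp H_{s,t}(\rho)$ is the maximum of $\rho^{-m}|\det(X'\cJ_{s,t}Y)|$ over $m\ge0$ and over matrices $X,Y$ with $m$ orthonormal columns. The matrix $\cJ_{s,t}$ is block triangular with diagonal blocks $\cJ_{s,j}$ and $\cJ_{j+1,t}$. Restricting $X$ and $Y$ to be block diagonal gives the inequality, and Fekete's lemma gives the limit.

ii) Write $\cD_{1,n}=\cD_0-\mathcal X$, where $\cD_0$ is built from the matrices $A_t-X_t$ and $\mathcal X$ carries the $X_t$ on its block subdiagonal. A Neumann series gives $\|\cD_0^{-1}\|\le\rho$. The matrix $\mathcal T=I-\cD_0^{-1}\mathcal X$ has determinant one, and $\cJ_{1,n}=\mathcal T^{-1}\cD_0^{-1}$. Thus
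$$H_{1,n}(\rho)\le\sum_i\log^+s_i(\mathcal T^{-1})=\sum_i\log^+s_i(\mathcal T)\le\sum_i\log(1+\rho\,s_i(\mathcal X)).$$
The nonzero singular values of $\mathcal X$ are those of $X_2,\dots,X_n$.

iii) Monotonicity is clear. Since $\Psi_{n,1}$ is a block of $\cJ_{1,n}$, we have $H_{1,n}(\rho)\ge\sum_i\log^+(s_i(\Psi_{n,1})/\rho)$. Also $n^{-1}\log s_i(\Psi_{n,1})\to\lambda_i$ almost surely, so $h(\rho)\ge\sum_i\lambda_i^+$ by Fatou's lemma.

For the converse, $\det\cD_{1,n}=1$ gives
$$2H_{1,n}(\rho)\le\log\det(I+\rho^{-2}\cJ_{1,n}\cJ_{1,n}')=\log\det(\cD_{1,n}'\cD_{1,n}+\rho^{-2}I).$$
Let $\mathcal Q_m$ be the matrix of the quadratic form $|\cD_{1,m}v|^2+|A_{m+1}v_m|^2$. Fischer's determinant inequality on time blocks of length $m$, together with stationarity, gives $2h(\rho)\le m^{-1}E_\pi\log\det(\mathcal Q_m+\rho^{-2}I)$. Substituting $v=\cJ_{1,m}z$ shows that
$$\det\mathcal Q_m=\det\Big(I+\sum_{i=1}^m\Psi_{m+1,i}\Psi_{m+1,i}'\Big)\ge1 .$$
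Extend the stationary chain to negative times and let $\rho\to\infty$. By bounded convergence,
$$2\lim_{\rho\to\infty}h(\rho)\le\frac1mE\log\det\Big(I+\sum_{j=1}^m\Psi_{0,-j}\Psi_{0,-j}'\Big).$$
The products $\Psi_{0,-j}'=A_{1-j}'\cdots A_0'$ have the same exponents $\lambda_i$, because their singular values have the same law as those of $\Psi_{j,0}$. By Oseledets' theorem there is a random orthonormal basis with $j^{-1}\log|\Psi_{0,-j}'e_i|\to\lambda_i$. Hadamard's inequality in this basis bounds the upper limit of $m^{-1}\log\det(\cdots)$ by $2\sum_i\lambda_i^+$. These variables are uniformly bounded, so the bound passes to expectations.
\end{proof}

The next proof uses Poisson's equation as in \cite{GO}. This keeps the second moment of a batch from growing with $\ell$.

\begin{proof}[Proof of Proposition~\ref{P.Run}]
After $3\tau$ steps the law of the chain is within $1/8$ of $\pi$. It is therefore enough to obtain failure probability at most $1/8$ for the stationary chain. Lemmas~\ref{L.Diff} and~\ref{L.Split} give $|EG_1(\alpha)-\nabla\alpha(\theta_0)|\le\epsilon/4$.

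Write $\|\cdot\|_2$ for the $L^2$ norm and $m=\|M_n\|_2$, so that $m^2\le2\ell\tau\bar u/\sigma^2$. The function $g=\sum_{j\ge0}P^{j\tau}(f-\alpha)$ has $|g|\le\osc g\le4$. Put $g_j=g(\Phi_{j\tau})$ and $\xi_{j+1}=g_{j+1}-P^\tau g(\Phi_{j\tau})$. The $\xi_j$ are martingale differences bounded by $4$, and $f(\Phi_{j\tau})-\alpha=g_j-g_{j+1}+\xi_{j+1}$. Summing by parts over $\ell<j\le2\ell$,
\begin{align*}
\sum_j(f(\Phi_{j\tau})-\alpha)M_{j\tau}
={}&\sum_j\xi_{j+1}M_{j\tau}+\sum_jg_j(M_{j\tau}-M_{(j-1)\tau})\\
&+g_{\ell+1}M_{\ell\tau}-g_{2\ell+1}M_n .
\end{align*}
The first sum on the right has orthogonal terms, so its norm is at most $4\sqrt\ell\,m$. The second has the same bound, by the triangle and Cauchy--Schwarz inequalities. The last two terms have norm at most $4m$ each. Hence
$$\|G_1(\alpha)\|_2\le\bar v+16m/\sqrt\ell\le b:=\bar v+16\sqrt{2\tau\bar u}/\sigma .$$

The operator $P^{j\tau}-\pi$ has norm at most $2^{1-j}$ on $L^\infty(\pi)$ and at most $2$ on $L^1(\pi)$. By interpolation its norm on $L^2(\pi)$ is at most $2^{1-j/2}$. By the Markov property, two batches separated by $i\ge1$ whole batches have a covariance whose trace is at most $2^{1-i}b^2$. The average of the $G_i(\alpha)$ thus has total variance at most $7b^2/K$.

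Replacing $\alpha$ by $\hat\alpha$ adds $(\alpha-\hat\alpha)\bar M$, where $\bar M$ is an average of martingale values and $\|\bar M\|_2\le m$. The covariance of $f(\Phi_0)$ and $f(\Phi_{j\tau})$ is at most $2^{-j}$, so $\|\hat\alpha-\alpha\|_2^2\le3/(K\ell)$. The added term therefore has expected norm at most $b/\sqrt K$. Altogether, $E|\hat g-EG_1(\alpha)|\le4b/\sqrt K$. Markov's inequality with $K=\lceil C(1+b^2)/\epsilon^2\rceil$ completes the proof.
\end{proof}

We turn to the two deterministic theorems.

\begin{proof}[Proof of Theorem~\ref{T.Clip}]
\emph{Step 1: $Q_t$ dominates the derivative.} Clearly $I\preceq Q_t\preceq pI$. Let $W_t=A_tV_{t-1}+B_t$. We show by induction that
$$W_tW_t'\preceq4pQ_t,\qquad V_tV_t'\preceq4p\bar Q_t .$$
The second inequality holds at $t=0$. It follows from the first at later times, because $\Gamma_tQ_t\Gamma_t=\bar Q_t$. Suppose it holds at $t-1$. For a unit vector $y$, put $a=y'Q_ty\in[1,p]$. Then
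$$|W_t'y|\le2\sqrt{p(a-1)}+1\le2\sqrt{pa},$$
since $\sqrt a-\sqrt{a-1}\ge1/(2\sqrt p)$. This completes the induction and gives $\|V_t\|\le2p$.

Let $\mu_{t,i}$ be the eigenvalues of $Q_t$, and put $\mathcal K=\sum_{t\le n}\sum_i\log^+(\mu_{t,i}/R)$. For $R<\mu\le p$,
$$(\sqrt\mu-\sqrt R)^2\le(\mu-R)^2/\mu\le(p-R)\log(\mu/R).$$
Since $U_t=(I-\Gamma_t)W_t$, we obtain
$$\sum_{t\le n}\|U_t\|_F^2\le4p\sum_{t\le n}\sum_i\big(\sqrt{\mu_{t,i}}-\sqrt R\big)_+^2\le4p(p-R)\,\mathcal K .$$
It remains to prove that $\mathcal K\le4H_{1,n}(\rho)$.

\emph{Step 2: $\mathcal K$ is a log-determinant.} Let $\Omega_t=\bar Q_t^{-1}-Q_t^{-1}\succeq0$, let $\Omega$ be block diagonal with these blocks, and let $\mathcal S=\cJ_{1,n}\cJ_{1,n}'$. Keeping all matrices fixed, consider the auxiliary linear system
$$x_0=0,\qquad x_t=A_tx_{t-1}+\xi_t,\qquad y_t=\Omega_t^{1/2}x_t+\xi_t^*,$$
where the $\xi_t$ and $\xi_t^*$ are independent standard Gaussian vectors. By induction, the covariance of $x_t$ given $y_1,\dots,y_{t-1}$ is $Q_t$, and its covariance given $y_1,\dots,y_t$ is $(Q_t^{-1}+\Omega_t)^{-1}=\bar Q_t$. The vector $(y_1,\dots,y_n)$ has covariance $I+\Omega^{1/2}\mathcal S\Omega^{1/2}$. Its determinant is the product of the determinants of the successive conditional covariances of the $y_t$. Hence
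\begin{equation}\label{eq:det}
\log\det(I+\Omega\mathcal S)=\sum_{t\le n}\log\det(I+\Omega_tQ_t)=\sum_{t\le n}\log\det(\bar Q_t^{-1}Q_t)=\mathcal K .
\end{equation}

\emph{Step 3: comparison with entropy.} Put $\mathcal S_\rho=\min(\mathcal S,\rho^2)$ and $\mathcal N=\max(\mathcal S/\rho^2,1)$. Then $\mathcal S=\mathcal S_\rho^{1/2}\mathcal N\mathcal S_\rho^{1/2}$ and $\log\det\mathcal N=2H_{1,n}(\rho)$. Let $X=\mathcal S_\rho^{1/2}\Omega\mathcal S_\rho^{1/2}$. From \eqref{eq:det} and $\mathcal N^{-1}\preceq I$,
\begin{equation}\label{eq:compare}
\mathcal K=\log\det\mathcal N+\log\det(\mathcal N^{-1}+X)\le2H_{1,n}(\rho)+\tr(\Omega\mathcal S_\rho).
\end{equation}

We claim that every diagonal block of $\mathcal S_\rho$ has norm at most $R/2$. Let $v=\mathcal S_\rho^{1/2}z$ with $|z|=1$. Then $|v|\le\rho$. Also $|\cD_{1,n}v|\le1$, because $\cD_{1,n}'\cD_{1,n}=\mathcal S^{-1}$. With $v_0=0$,
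\begin{align*}
|v_t|^2&\le2\sum_{j\le t}|v_j|\,(|v_j|-|v_{j-1}|)\\
&\le2\sum_{j\le t}|v_j|\,\big(|(\cD_{1,n}v)_j|+(L-1)|v_{j-1}|\big)\le2\rho+2(L-1)\rho^2=R/2 .
\end{align*}
The supremum of $|v_t|^2$ over $z$ is the norm of the $t$th diagonal block, which proves the claim. Consequently,
$$\tr(\Omega\mathcal S_\rho)\le\frac R2\sum_{t\le n}\tr\Omega_t=\frac12\sum_{t\le n}\sum_i\Big(1-\frac R{\mu_{t,i}}\Big)_+\le\frac{\mathcal K}2 .$$
Substituting in \eqref{eq:compare} gives $\mathcal K\le4H_{1,n}(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Free}]
First, \eqref{eq:free} is unchanged if $s$ is replaced by any smaller positive integer. Indeed, $\cD_{s,t}\cD_{s,t}'$ is block tridiagonal, and among its existing blocks only the $(s,s)$ block changes when the window is extended to the left. A nearest-neighbor walk from $t$ with at most $q-1$ steps can reach $t-q+1$ only at its last step. It therefore uses neither that block nor any new one.

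Write $[Y]_t$ for block $t$ of a column $Y$. The last block row of $\cD_{s,t}'$ is $(0,\dots,0,I)$, so inserting this matrix on the left of the sum in \eqref{eq:free} does not change $V_t$. Summing the geometric series then gives
\begin{equation}\label{eq:VE}
V_t=\big[(\cJ_{s,t}-\cE_{s,t})\cB_{s,t}\big]_t,\qquad
\cE_{s,t}=\cJ_{s,t}\big(I-\omega\cD_{s,t}\cD_{s,t}'\big)^q .
\end{equation}
Each singular value $a$ of $\cJ_{s,t}$ satisfies $a^2\ge\omega$. The corresponding singular value of $\cE_{s,t}$ is $a(1-\omega/a^2)^q$, and that of $\cJ_{s,t}-\cE_{s,t}$ is at most $a\min(1,q\omega/a^2)\le\sqrt{q\omega}$. On a window of length at most $q$ we have $\|\cB_{s,t}\|\le\sqrt q$. Hence $\|V_t\|\le q/(1+L)$ and $\|U_t\|\le q+1$.

Now take $s=s(t)=\max(1,t-q)$, so that \eqref{eq:VE} holds with this $s$ for both $V_t$ and $V_{t-1}$. The exact solutions obey $[\cJ_{s,t}\cB_{s,t}]_t=A_t[\cJ_{s,t-1}\cB_{s,t-1}]_{t-1}+B_t$. They cancel in the residual, leaving
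$$U_t=[\cE_{s,t}\cB_{s,t}]_t-A_t[\cE_{s,t-1}\cB_{s,t-1}]_{t-1},$$
where the second term is absent for $t=1$.

At most $H_{s,t}(\rho)$ singular values of $\cJ_{s,t}$ exceed $e\rho$. The others give singular values of $\cE_{s,t}$ that are at most $e\rho\,e^{-q/\kappa^2}$. The same holds on the shorter window, and $H_{s,t-1}\le H_{s,t}$ by Proposition~\ref{P.Entropy}(i). So $U_t$ is within $\eta=\kappa\sqrt{q+1}\,e^{-q/\kappa^2}$, in operator norm, of a matrix of rank at most $2H_{s,t}(\rho)$. Therefore
$$\|U_t\|_F^2\le2(q+1)^2H_{s(t),t}(\rho)+d\eta^2 .$$
Our choice of $q$ gives $d\eta^2\le4d\kappa^4(\kappa d)^{-6}\log(\kappa d)\le1$. For $t$ in a fixed residue class modulo $q+1$, the windows $[s(t),t]$ are disjoint. Proposition~\ref{P.Entropy}(i) then gives $\sum_{t\le n}H_{s(t),t}\le(q+1)H_{1,n}$, and the theorem follows.
\end{proof}

It remains to prove the lower bound. Its last step is a standard information argument of the kind used in \cite{RR}. The work lies in constructing the models.

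\begin{proof}[Proof of Theorem~\ref{T.Lower}]
Take $\theta_0=0$. Only $\theta_1,\dots,\theta_r$ will matter, so assume $d=r$. Let $w=\lfloor\tau/7\rfloor$ and $\eta=200\,rw^22^{-w}$. If the constant in the hypothesis on $\tau$ is large enough, then
\begin{equation}\label{eq:wlarge}
w\ge800^2,\qquad2^w\ge2/\sigma,\qquad13rw\eta\le1,\qquad28w\eta\le\sigma^2\epsilon^2 .
\end{equation}

\emph{Step 1: an ideal machine.} Suppose that at each time $t$ we receive bits $b_0(t),\dots,b_r(t)\in\{\pm1\}$. Choose the integer $m$ with $4w\le2^m<8w$. Call time $s$ \emph{marked} if $b_0(s)=1$ and $b_0(s-1)=\dots=b_0(s-m+1)=-1$. The \emph{age} at time $t$ is $t-s$, where $s\le t$ is the latest marked time. The \emph{word} at $s$ is
$$\bb(s)=\big(b_i(s-l)\big)_{1\le i\le r,\;0\le l<w}\in\{\pm1\}^{r\times w}.$$
The unknown object is a list of tables $T_0,\dots,T_{w-1}:\{\pm1\}^{r\times w}\to\{\pm1\}$. Put $T=\prod_jT_j$.

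Let $u$ denote the array of bits received at times $t,t-1,\dots,t-3w$. It determines the age whenever the age is less than $2w$. Define two Boolean functions, the second with an additional argument $y\in\{\pm1\}^{2w}$:
\begin{align*}
\Lambda_1(u)&=\begin{cases}T_j(\bb(t-j))&\text{if the age is }j<w,\\1&\text{otherwise,}\end{cases}\\
\Lambda_2(u,y)&=\begin{cases}y_jy_{j-1}\cdots y_{j-w+1}&\text{if the age is }j\in[w,2w),\\1&\text{otherwise.}\end{cases}
\end{align*}
Suppose that $y_l$ is the value taken by $\Lambda_1$ at time $t-l$. Then $\Lambda_2=T(\bb(s))$ when the age $t-s$ lies in $[w,2w)$. Thus the machine reads one table per step for $w$ steps, and then displays the product for $w$ steps.

\emph{Step 2: a smooth realization.} Fix a smooth, odd, nondecreasing $S$ with slope at most $2$, such that $S(x)=x$ on $[0,1/2]$ and $S=1$ on $[1,\infty)$. Fix a smooth $\chi$ with slope at most $3$ in absolute value, equal to $1$ on $[0,1/4]$ and to $0$ on $[3/4,\infty)$. Extend each Boolean function $\Lambda$ to real arguments by
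$$\Lambda(u)=\sum_\nu\Lambda(\nu)\,\chi(|u-\nu|),$$
where $\nu$ ranges over the vertices of the cube. The extension is smooth and $3$-Lipschitz. Near any point, at most one term of the sum is nonzero.

The state consists of registers $x_{i,j}$ for $0\le i\le r$ and $0\le j\le4w$, registers $y_1,\dots,y_{2w}$, and a register $z$. So $k\le13rw$. Register $x_{i,j}$ has \emph{scale} $2^{\min(j,w)}$, and the others have scale $2^w$. A register with scale $\lambda$ and content $x$ stands for the coordinate $\sigma\lambda x$ of the state. Its content therefore receives Gaussian noise with standard deviation $1/\lambda$. Put $u=(S(x_{i,w+j}))_{0\le i\le r,\,0\le j\le3w}$. The map $F$ performs the simultaneous updates
\begin{align*}
x_{0,0}&\leftarrow0, & x_{i,0}&\leftarrow\theta_i/\sigma\quad(i\ge1), & x_{i,j}&\leftarrow5S(x_{i,j-1})\quad(j\ge1),\\
y_1&\leftarrow5\Lambda_1(u), & y_j&\leftarrow5S(y_{j-1})\quad(j\ge2), & z&\leftarrow5\Lambda_2(u,S(y)),
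\end{align*}
and the cost is $f=S(z)$.

We check Assumption~\ref{A} in the original coordinates. Clearly $\|\partial_\theta F\|=1$, $|f|\le1$ and $|\nabla f|\le2/(\sigma2^w)\le1$. The updates of the form $5S(\cdot)$ have slopes at most $20$ and read distinct registers. The updates of $y_1$ and $z$ have gradients of norm at most $30$. Hence $\|\partial_xF\|^2\le20^2+2\cdot30^2<50^2$. No register feeds back into itself, and the state at time $t$ is a function of $\theta$ and the last $6w+2\le\tau$ noise vectors. So the chain has finite memory.

Neither $f$ nor $\Lambda_2$ involves the tables. It follows that \emph{the answer to any query is determined by at most one entry $T_j(\bb)$, whose location is determined by the query.}

\emph{Step 3: the chain follows the ideal machine.} Consider the stationary chain at $\theta=0$, and let $\phi$ be the standard normal density. For $j\le w$, let $a_j$ be the supremum on $[-1,1]$ of the density of $x_{i,j}$. We have $|5S(x)|\le2$ exactly when $|x|\le2/5$, and there $S(x)=x$. So the law of $5S(x_{i,j-1})$ has density at most $a_{j-1}/5$ on $[-2,2]$. The rest of this law lies at distance at least $1$ from $[-1,1]$. Since $x^2\phi(x)\le0.3$ for all $x$,
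$$a_j\le a_{j-1}/5+2^j\phi(2^j)\le a_{j-1}/5+0.3\cdot2^{-j}.$$
As $a_0\le1/2$, induction gives $a_j\le2^{-j-1}$. Therefore
\begin{equation}\label{eq:unsat}
\Pr(|x_{i,j}|\le1)\le2^{-j},\qquad0\le j\le w .
\end{equation}

Set $b_i(t)=\operatorname{sign}x_{i,w}(t)$. For every $\theta$ these bits are independent over $(i,t)$, because they use disjoint noise variables. At $\theta=0$ they are fair. Fix $t$, and let $f^*$ be the value that the ideal machine displays at time $t-1$ when it is fed these bits.

Let $\mathcal G$ be the event that, at all times in $(t-7w,t]$, every $|x_{i,w}|$ exceeds $1$ and every noise increment to a register of scale $2^w$ is at most $1$ in absolute value. By \eqref{eq:unsat} and a union bound, $\Pr(\mathcal G^c)\le14wk\,2^{-w}\le\eta$. On $\mathcal G$, each stored value $\pm5$ is perturbed by at most $1$, and $S$ reads its sign exactly. The output uses only bits from times $t-5w-1$ onward. Hence, on $\mathcal G$, we have $f(\Phi_t)=f^*$, and all registers of scale $2^w$ exceed $1$ in absolute value at time $t$.

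Registers enter $F$ only through $S$. So a register that exceeds $1$ in absolute value gives a zero column of $\partial_xF$. By \eqref{eq:unsat} and \eqref{eq:wlarge},
$$E_\pi\operatorname{rank}A_1\le2(r+1)+k\eta\le5r .$$
Proposition~\ref{P.Entropy}(ii), with $\rho=1$ and $X_t=A_t$, gives $h(1)\le5r\log51\le20r$. This holds for every choice of tables.

\emph{Step 4: the gradient.} Let $g^*=\nabla E_\theta f^*$. The variable $f(\Phi_t)-f^*$ depends on $\theta$ only through shifts by $\theta_i/\sigma$ of the standard Gaussian inputs to $x_{i,0}$ at the last $7w$ times. The score of these shifts in any unit direction has variance $7w/\sigma^2$. The variable is bounded by $2$ and vanishes on $\mathcal G$ when $\theta=0$. By Cauchy--Schwarz and \eqref{eq:wlarge},
\begin{equation}\label{eq:close}
|\nabla\alpha(0)-g^*|\le2\sqrt{7w\eta}/\sigma\le\epsilon .
\end{equation}

Let $\beta$ be the probability that the age lies in $[w,2w)$. It does not depend on $\theta$. Two occurrences of the marking pattern cannot overlap. So, given that $s$ is marked, each later time is marked with probability at most $2^{-m}$. Thus $\beta\ge w2^{-m}(1-2w2^{-m})\ge1/16$.

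Let $\psi(x)$ be the conditional mean of $b_i(t)$ given $x_{i,0}(t-w)=x$. Since $S$ is odd and nondecreasing, so is $\psi$. A content that starts at $x\ge1$ stays at least $1$ along the line unless some noise increment is below $-4$. Hence $\psi(x)\ge1-2\sum_{j\ge1}\Pr(Z<-4\cdot2^j)\ge0.9$ for $x\ge1$, where $Z$ is standard normal. For $i\ge1$ it follows that
$$\gamma:=\frac{\partial}{\partial\theta_i}E_\theta b_i(t)\Big|_{\theta=0}=\frac{E[Z\psi(Z)]}\sigma\in\Big[\frac{0.4}\sigma,\frac1\sigma\Big],$$
using $1.8\,\phi(1)>0.4$. The marks are independent of the words, so $E_\theta f^*=1-\beta+\beta E_\theta T(\bb(0))$. Differentiating,
\begin{equation}\label{eq:gstar}
g_i^*=\beta\gamma\,2^{-rw}\sum_{\bb}T(\bb)\sum_{l=0}^{w-1}b_{il}.
\end{equation}

\emph{Step 5: random tables.} Put $\delta=800\,\sigma\epsilon/\sqrt w\le1$ and $a=(rw)^{-1/2}$. Draw $\zeta$ uniformly from $\{\pm1\}^r$. Given $\zeta$, and independently for each word $\bb$, let $(T_0(\bb),\dots,T_{w-1}(\bb))$ take the value $(t_0,\dots,t_{w-1})$ with probability
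$$2^{-w}\Big(1+\mu_\zeta(\bb)\prod_jt_j\Big),\qquad\mu_\zeta(\bb)=\delta\sin\Big(a\sum_{i,l}\zeta_ib_{il}\Big).$$
Any $w-1$ of these entries are independent fair signs, while their full product $T(\bb)$ has mean $\mu_\zeta(\bb)$.

From \eqref{eq:gstar},
$$E[g^*\mid\zeta]=\beta\gamma\delta w\sin(a)\cos^{rw-1}(a)\,\zeta=:\lambda\,\zeta/\sqrt r .$$
Since $\tan a\ge a$ and $\cos^{rw}a\ge1/2$, we have $\lambda\ge\beta\gamma\delta\sqrt w/2\ge10\epsilon$. By independence across words, the conditional total variance of $g^*$ is at most $\sigma^{-2}rw2^{-rw}\le\epsilon^2/20$. So $|g^*-\lambda\zeta/\sqrt r|\le\epsilon$ with probability at least $0.95$.

Suppose that an algorithm with $N$ queries succeeds with probability $3/4$ for every choice of tables. By \eqref{eq:close}, its output $\hat g$ satisfies $|\hat g-\lambda\zeta/\sqrt r|\le3\epsilon$ with probability at least $0.7$. On that event, the sign vector $\hat\zeta$ of $\hat g$ differs from $\zeta$ in at most $9r\epsilon^2/\lambda^2\le0.09\,r$ places. The probabilities $e_i=\Pr(\hat\zeta_i\ne\zeta_i)$ thus have average at most $0.4$. The $\zeta_i$ are independent, so the inequalities of Fano, Pinsker and Jensen bound the mutual information from below:
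\begin{equation}\label{eq:fano}
\mathrm I(\zeta;\hat\zeta)\ge\sum_i\mathrm I(\zeta_i;\hat\zeta_i)\ge2\sum_i(1/2-e_i)^2\ge r/50 .
\end{equation}

\emph{Step 6: the information in $N$ queries.} By Step 2, we may assume that each query asks for one table entry. Call a query \emph{complete} if it asks for the last unread entry of some word. There are at most $N/w$ complete queries. Given $\zeta$ and the past, every other answer is either a repetition or a fair sign. The answer to a complete query has conditional mean $\pm\mu_\zeta(\bb)$, so its relative entropy with respect to a fair sign is at most $\delta^2$.

Let $\mathbb Q_\zeta$ be the law of the transcript given $\zeta$, including the algorithm's own randomness. Let $\mathbb Q$ be its law when all entries are independent and fair. The chain rule gives $\mathrm{KL}(\mathbb Q_\zeta\|\mathbb Q)\le N\delta^2/w$. Hence
$$\mathrm I(\zeta;\hat\zeta)\le E\,\mathrm{KL}(\mathbb Q_\zeta\|\mathbb Q)\le N\delta^2/w .$$
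Together with \eqref{eq:fano}, this yields
$$N\ge\frac{rw}{50\,\delta^2}=\frac{rw^2}{50\cdot800^2\,\sigma^2\epsilon^2}\ge c\,\frac{r\tau^2}{\sigma^2\epsilon^2}.\qedhere$$
\end{proof}

\end{document}
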